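\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\FF}{\mathfrak F}
\newcommand{\NN}{\mathcal N}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Anosov flows on Seifert manifolds and graph manifolds]
{Orbital equivalence classes of Anosov flows on Seifert manifolds and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the number of orbital equivalence classes of Anosov flows on every
closed Seifert manifold. We also classify up to isotopy the $\R$-covered Anosov
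flows on every graph manifold, and we count them when the manifold is a tree of
pieces with orientable bases. If every piece has a fiber of multiplicity at
least three, these are all the Anosov flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ghys \cite{Gh} proved that Anosov flows on circle bundles are finite covers of
geodesic flows, and Barbot \cite{Ba2} extended this to Seifert manifolds. One
manifold can cover a unit tangent bundle in many ways, so these results do not
say how many flows it carries. Barbot and Fenley \cite{BF3} found the answer for
circle bundles over orientable surfaces: a cover of degree $n$ along the fibers
carries $\gcd(2,n)$ orbital equivalence classes. In this article we remove every
restriction on the Seifert fibration, and then we pass to manifolds with several
Seifert pieces.

For a closed connected surface $S$ and a positive integer $d$ dividing
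$\chi(S)$, put
\[
\nu(S,d)=\begin{cases}
1&\text{if }\chi(S)>0,\\
\text{the number of divisors of }d&\text{if $S$ is a torus},\\
(d+1)/2&\text{if $S$ is a Klein bottle and $d$ is odd},\\
\lceil 3d/4\rceil&\text{if $S$ is a Klein bottle and $d$ is even},\\
\gcd(2,d)&\text{if }\chi(S)<0.
\end{cases}
\]
A closed Seifert manifold carries an Anosov flow exactly when it is a finite
cover, along the fibers, of the unit tangent bundle of a closed hyperbolic
orbifold whose singularities are cone points (Proposition \ref{pro:seifert}).

\begin{thmA}
Let $O$ be such an orbifold, orientable or not, with underlying surface $S$ and
cone points of orders $\alpha_1,\dots,\alpha_m$. Let $M\to T^1O$ be a cover of
degree $n$ along the fibers, and let $d=\gcd(n,\alpha_1-1,\dots,\alpha_m-1)$.
Then $M$ carries exactly $\nu(S,d)$ Anosov flows up to orbital equivalence.
\end{thmA}

In particular the bound of two does not survive. Every positive integer is the
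number of flows on some Seifert manifold with one exceptional fiber (Remark
\ref{rk:klein}).

Anosov flows on Seifert manifolds are $\R$-covered. On a graph manifold (see
Section \ref{sub:graph}) the $\R$-covered flows are, up to orbital equivalence,
the contact Anosov flows \cite{Ba3,Ma}.

\begin{thmB}
Let $M$ be a graph manifold with $E$ cutting surfaces.
\begin{enumerate}
\item The isotopy classes of $\R$-covered Anosov flows on $M$ are in natural
bijection with the coherent lifts (Definition \ref{def:lift}) of $2^E$ explicit
actions of $\pi_1(M)$ on cyclically ordered sets.
\item Suppose that the cutting surfaces are tori and that the base orbifolds are
orientable. Then $M$ carries an $\R$-covered Anosov flow if and only if the
finite set $\NN(M)$ of solutions of the system \eqref{eq:system} is non-empty.
If moreover the JSJ graph is a tree, then, up to orbital equivalences preserving
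the orientation and each piece, the number of these flows is
\[ \sum_{\NN(M)}\ \prod_{\text{pieces }v}\nu(S_v,d_v). \]
Here $S_v$ is the closed surface obtained by capping the base of $v$ with discs,
and $d_v$ is given by \eqref{eq:dv}.
\item If every piece has a fiber of multiplicity at least $3$, then every Anosov
flow on $M$ is $\R$-covered. Hence (1) and (2) concern all Anosov flows on $M$.
\end{enumerate}
\end{thmB}

As in \cite{BF3}, the proofs have a dynamical part (Section \ref{sec:class}) and
a part about mapping class groups (Section \ref{sec:count}). Barbot \cite{Ba2}
showed that an $\R$-covered flow is a cover of a geodesic flow in each piece. We
show that the action on the leaf space is then determined by one sign for each
cutting surface and by a lift from the circle to the line. Conversely, we
realize every coherent lift by the gluing method of Handel--Thurston \cite{HT}
and Foulon--Hasselblatt \cite{FH}. Very short boundary geodesics make the gluing
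a small perturbation, whatever the degrees and the sign of the shear.

Covers along the fibers are also known as higher spin structures. On orientable
orbifolds their orbits under diffeomorphisms were studied by Geiges--Gonzalo
\cite{GG} and determined by Natanzon--Pratoussevitch \cite{NP}. So for
orientable $O$, Theorem A is essentially a translation of \cite{NP}, and the new
case is the non-orientable one. For the related Pin structures, see \cite{RW}.
Part (3) of Theorem B goes back to Barbot \cite{Ba2}, and we include a proof. A
closed $3$-manifold is known to carry only finitely many $\R$-covered flows
\cite{BM,Ma}, and graph manifolds can carry arbitrarily many Anosov flows
\cite{CP}. Recently Barthelm\'e and Paulet \cite{BP} gave a criterion for two
gluings of the same pieces to be equivalent, and proved a virtual finiteness
theorem on graph manifolds. Theorem B determines which pieces and gluings occur
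for $\R$-covered flows on a given manifold, and gives exact numbers.

We do not classify the flows having a periodic Seifert piece. When the JSJ graph
has cycles, or the decomposition involves Klein bottles or non-orientable bases,
we obtain the classification (1) but no closed formula.

\section{Background}

\subsection{Skewed Anosov flows}

An \emph{orbital equivalence} is a homeomorphism mapping oriented orbits to
oriented orbits. Two flows are \emph{isotopic} if they are related by an orbital
equivalence isotopic to the identity. We write $\pi=\pi_1(M)$, and $Q$ for the
leaf space of the weak stable foliation lifted to $\wt M$. The flow is
\emph{$\R$-covered} if $Q\cong\R$. Unless it is equivalent to a suspension, it
is then \emph{skewed} and has the following properties \cite{Ba1,Fe1}.

\begin{itemize}
\item[(S1)] $M$ is orientable. Both leaf spaces can be identified with $\R$ so
that the orbit space is $\Omega=\{(x,y):x<y<x+1\}$, where $x$ is the stable
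leaf. Put $\eta(x)=x+1$. An element $g\in\pi$ that is increasing on $Q$ commutes
with $\eta$ and acts on $\Omega$ by $(gx,gy)$. A decreasing one conjugates
$\eta$ to $\eta^{-1}$ and acts by $(gx,gy+1)$.
\item[(S2)] The action on $Q$ is minimal. If $g\ne1$ is increasing and has a
fixed point, it has exactly two fixed points modulo $\eta$, one attracting and
one repelling. If $g$ preserves the orbit $(x,y)$, the type of $x$ is determined
by the direction in which $g$ translates this orbit.
\item[(S3)] An isomorphism of fundamental groups is induced by an orbital
equivalence of two skewed flows if and only if it is induced by a homeomorphism
of stable leaf spaces conjugating $\eta$ to $\eta^{\pm1}$.
\end{itemize}
Property (S3) follows from (S1) and from the fact that the action on the
bifoliated orbit space determines the flow \cite[Th\'eor\`eme 3.4]{Ba1}. Contact
Anosov flows are skewed \cite{Ba3}.

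We denote by $\tau$ the translation number of a homeomorphism of $\R$ commuting
with $\eta$. It is additive on commuting elements, and it vanishes exactly on
those having a fixed point.

\subsection{Geodesic flows}

Identify $\partial\HH$ with $\R/\Z$. The universal cover of $T^1\HH$ is
$N=\HH\times\R$, where $(p,x)$ lies above the vector at $p$ pointing to $x$. The
group of all lifts to $\R$ of isometries of $\HH$ acts diagonally on $N$. It
preserves the Liouville form $\alpha$, whose Reeb flow is the geodesic flow. The
orbit space is $\Omega$.

Let $O=C/\Gamma$ be a compact hyperbolic orbifold with cone points, where $C$ is
$\HH$ or a convex subset with geodesic boundary. The group $\wt\Gamma$ of all
lifts of elements of $\Gamma$ is $\pi_1(T^1O)$. A \emph{cover of degree $n$
along the fibers} corresponds to a subgroup $\Lambda\subset\wt\Gamma$ that maps
onto $\Gamma$ and satisfies
$\Lambda\cap\langle\eta\rangle=\langle\eta^n\rangle$.

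\begin{lemma}\label{le:diff}
Let $f$ be a diffeomorphism of $O$, and let $\partial f$ be the boundary
extension of a lift $\tilde f$. The lifts of $\partial f$ to $\R$ and the
differential $Df$ induce the same outer automorphism of $\wt\Gamma$.
\end{lemma}

\begin{proof}
If $O$ has boundary, first extend $f$ over the funnels. Send a unit vector $u$
at $p$ to the direction from $\tilde f(p)$ to $\tilde f(\exp_pRu)$. As $R$ goes
from $0$ to $\infty$, this is an equivariant homotopy from $D\tilde f$ to
$\tilde f\times\partial f$.
\end{proof}

Now suppose that $O$ is orientable and has boundary. Let $\mathcal L\subset\R$
be the preimage of the limit set of $\Gamma$. The \emph{trapped set}
$\mathcal K\subset N$ is the union of the orbits $(x,y)$ with
$x,y\in\mathcal L$.

\begin{lemma}\label{le:trapped}
Consider a skewed flow on $M$ and a subgroup $G\subset\pi$ preserving the
orientation of $Q$, identified with a finite index subgroup of $\wt\Gamma$. Let
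$j:\mathcal K\to\wt M$ be a continuous equivariant map sending oriented orbits
homeomorphically onto oriented orbits. Then the stable leaf $\iota(x)$ of
$j(x,y)$ depends only on $x$. The map $\iota:\mathcal L\to Q$ is equivariant and
strictly monotone, and $\iota\eta=\eta^{\pm1}\iota$.
\end{lemma}

\begin{proof}
Since $\mathcal K/G$ is compact, $j$ is uniformly continuous and sends
asymptotic orbits to asymptotic orbits. So the stable leaf $\iota(x)$ and the
unstable leaf $\iota'(y)$ of $j(x,y)$ are well defined, continuous and
equivariant. By (S1),
\begin{equation}\label{eq:strip}
\iota(x)<\iota'(y)<\iota(x)+1\qquad\text{for }x<y<x+1\text{ in }\mathcal L.
\end{equation}
Let $x^-<x<x^+$ be consecutive fixed points of a non-trivial $g\in G$. Then $g$
translates the orbits $(x^-,x)$ and $(x,x^+)$ in opposite directions, so
$\iota(x^-)$ and $\iota(x)$ are fixed points of opposite types. By
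\eqref{eq:strip}, so are $\iota(x^-)$ and $\iota'(x)$. Hence
$\iota'(x)-\iota(x)\in\Z$. Such points $x$ are dense in $\mathcal L$, and $G$
acts minimally on $\mathcal L$. Therefore $\iota'-\iota$ is a constant integer.
Letting $x$ and $y$ tend to the same point in \eqref{eq:strip} shows that it is
$0$ or $1$.

If it is $0$, then \eqref{eq:strip} shows that $\iota$ is increasing and sends
consecutive fixed points of $g$ to consecutive fixed points. Thus
$\iota(x+1)=\iota(x)+1$ on a dense set, hence everywhere. If it is $1$, the same
argument applies with the order reversed.
\end{proof}

\subsection{Graph manifolds}\label{sub:graph}

In this article a \emph{graph manifold} is a closed oriented irreducible
$3$-manifold whose geometric decomposition is non-trivial and has only Seifert
pieces. Thus $M$ is cut along tori and one-sided Klein bottles into Seifert
pieces over orbifolds of negative Euler characteristic, and the fibers on the
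two sides of a cutting surface are not homotopic. Every $\R$-covered Anosov flow
on $M$ is skewed. Homotopic homeomorphisms of $M$ are isotopic \cite{Wa}.

Let $\mathcal T$ be the tree dual to the decomposition of $\wt M$. We write
$G_v$ and $G_e$ for the stabilizers of a vertex and of an edge. The subgroup
$G_e^0\cong\Z^2$ fixing both endpoints of $e$ has index $2$ in $G_e$ when $e$
lies above a Klein bottle, and equals $G_e$ otherwise.

\begin{theorem}[\cite{Ba2}, see also \cite{BF2}]\label{th:barbot}
Consider an $\R$-covered Anosov flow with transversely orientable foliations on
a graph manifold, and a piece $P$ with orientable base. The cover associated to
$\pi_1(P)$ has a compact core, with the same peripheral subgroups as $P$, on
which the lifted flow is orbitally equivalent to a cover along the fibers of the
geodesic flow of a hyperbolic orbifold with geodesic boundary.
\end{theorem}

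\section{Classification up to isotopy and orbital equivalence}\label{sec:class}

\subsection{Seifert manifolds}

\begin{proposition}\label{pro:seifert}
Every Anosov flow on a closed Seifert manifold $M$ is orbitally equivalent to
the lift of a geodesic flow by a cover $M\to T^1O$ along the fibers. Here $O$ is
the base of $M$, it is hyperbolic and has only cone points, and the degree
depends only on $M$. Two covers of $T^1O$ give orbitally equivalent flows if and
only if they are in the same orbit of $\mathrm{Diff}(O)$, acting by
differentials.
\end{proposition}

\begin{proof}
The group $\pi$ has exponential growth, so $O=\HH/\Gamma$ is hyperbolic. A
finite regular cover of $M$ is an orientable circle bundle over an orientable
surface. By \cite{Gh} the flow is skewed, and the fundamental group $\pi'$ of
this cover acts on $Q/\eta$ as a cocompact Fuchsian group, its fiber acting on
$Q$ by a non-trivial power of $\eta$. A homeomorphism of the circle normalizing
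such a group is determined by the automorphism that it induces. Since $\pi$
normalizes $\pi'$, its action on $Q/\eta$ is therefore conjugate to the action
of $\Gamma$ on $\partial\HH$. So $\pi$ acts on $Q$ faithfully, as a subgroup
$\Lambda\subset\wt\Gamma$ that maps onto $\Gamma$ and meets $\langle\eta\rangle$
in some $\langle\eta^n\rangle$, $n\geq1$. Every lift of a reflection has order
two and $\pi$ is torsion free, so $\Gamma$ contains no reflection. By (S3) the
flow is equivalent to the geodesic flow of $N/\Lambda$. The Euler number of $M$
is $\pm\chi(O)/n$, which determines $n$.

By (S3) again, $\Lambda$ and $\Lambda'$ give equivalent flows exactly when they
are conjugate by a homeomorphism of $\R$ normalizing $\langle\eta\rangle$. Such
a homeomorphism induces a homeomorphism of the circle normalizing $\Gamma$. This
one has the form $\partial f$, because every automorphism of $\Gamma$ comes from
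a diffeomorphism of $O$ \cite{ZVC}. Lemma \ref{le:diff} concludes the proof.
\end{proof}

\subsection{Planar structures and coherent lifts}

For the rest of this section $M$ is a graph manifold. For a vertex $v$ of
$\mathcal T$, let $C_v$ be the universal cover of the corresponding base
orbifold. It is a convex subset of $\HH$ whose boundary lines correspond to the
edges at $v$. Let $Z_v$ be the set of ends of these lines. An orientation of
$C_v$ orients each line, and gives $Z_v$ a cyclic order that does not depend on
the hyperbolic metric. It also selects the generator $h_v\in G_v$ of the fiber
for which base and fiber together give the orientation of $M$.

A \emph{planar structure} is a choice of orientations of all the $C_v$ such that
each element of $\pi$ preserves all of them or reverses all of them. Up to
simultaneous reversal, it amounts to a $\pi$-invariant choice of a relative
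orientation across each edge. So there are $2^E$ planar structures.

Fix a planar structure $s$. For each edge $e=[v,w]$, identify the initial end of
its line in $C_v$ with the terminal end of its line in $C_w$, and conversely.
The resulting set $Z_s$ has two points for each edge, the \emph{ends} of that
edge. By induction on subtrees, $Z_s$ has a unique cyclic order such that:
\begin{itemize}
\item[(a)] it induces the given order on each $Z_v$;
\item[(b)] for each edge $e$, the ends of the edges in the two components of
$\mathcal T\setminus e$ lie respectively in the two arcs bounded by the ends of
$e$.
\end{itemize}
The group $\pi$ acts on $Z_s$, preserving or reversing this order. Let $X_s$ be
the universal cover of $Z_s$: a totally ordered set with an increasing bijection
$\eta$ such that $X_s/\eta=Z_s$. Let $X_v$ be the preimage of $Z_v$, and $X_e$
the preimage of the ends of $e$.

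\begin{define}\label{def:lift}
A \emph{lift} is an action of $\pi$ on $X_s$ by monotone bijections covering the
action on $Z_s$. Since $h_v$ acts trivially on $Z_v$, it acts on $X_v$ as a
power $\eta^{n_v}$. The lift is \emph{coherent} if the integers $n_v$ are all
positive or all negative. Lifts are considered up to conjugation by powers of
$\eta$, and up to simultaneous reversal of the orientations and of the order of
$X_s$.
\end{define}

If $s$ has a lift, its lifts form an affine space over $H^1(M;\Z)$, with
coefficients twisted by the orientation character of the action on $Z_s$. Given
a lift, $G_e^0$ acts on $X_e$ by $g\mapsto\eta^{\tau_e(g)}$ for a homomorphism
$\tau_e:G_e^0\to\Z$.

\begin{lemma}\label{le:sign}
Let $e=[v,w]$. Assume that $n_vn_w\ne0$, and let $\gamma_e$ generate
$\ker\tau_e$. Then $n_vn_w>0$ if and only if $\gamma_e$ has the same attracting
end in $C_v$ and in $C_w$.
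\end{lemma}

\begin{proof}
We have $\tau_e(h_v)=n_v$ and $\tau_e(h_w)=n_w$. In particular $\gamma_e$
translates both lines non-trivially. Choose the intersection form on $G_e^0$ so
that $g$ translates the line of $C_v$ positively when $g\cdot h_v>0$. The two
pieces induce opposite orientations on their common boundary, so $g$ translates
the line of $C_w$ positively when $g\cdot h_w<0$. The linear form
$g\mapsto\gamma_e\cdot g$ is a non-zero multiple of $\tau_e$. Hence $n_vn_w>0$
if and only if $\gamma_e$ translates exactly one of the two lines positively.
The lines are identified with opposite orientations, and the lemma follows.
\end{proof}

Part (1) of Theorem B is the following statement. We prove it in the next two
subsections.

\begin{theorem}\label{th:isotopy}
The action on the leaf space defines a bijection from the isotopy classes of
$\R$-covered Anosov flows on $M$ to the pairs formed by a planar structure and a
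coherent lift. It commutes with the action of the homeomorphisms of $M$.
\end{theorem}

\subsection{The lift associated to a flow}\label{sub:flowtolift}

Consider an $\R$-covered Anosov flow on $M$. Choose a normal subgroup $\pi'$ of
finite index such that, in the corresponding cover, the foliations are
transversely orientable, the bases are orientable and the cutting surfaces are
tori. Put $G'_v=G_v\cap\pi'$ and $G'_e=G_e\cap\pi'$. Theorem \ref{th:barbot} and
Lemma \ref{le:trapped} give a monotone $G'_v$-equivariant injection $\iota_v$
from the lifted limit set of $C_v$ to $Q$. The fiber $h'_v$ of $G'_v$ acts on
its image as a non-trivial power of $\eta$.

Let $e$ be an edge at $v$. Some non-trivial $\gamma\in G'_e$ fixes the points
above the ends of $e$, and $\iota_v$ maps these points onto the fixed set $F_e$
of $\gamma$ in $Q$. The element $\gamma$ lies in the kernel of the non-zero
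homomorphism $\tau:G'_e\to\R$. This kernel is cyclic, so $F_e$ depends only on
$e$. Thus $\iota_v$ induces an injection $Z_v\to Q/\eta$ that has an intrinsic
description: it sends the attracting end of $\gamma$ to the attracting point of
$F_e/\eta$, and the other end to the other point. These injections are therefore
compatible with the action of the whole group $\pi$. Orient each $C_v$ so that
$Z_v\to Q/\eta$ preserves the cyclic order. This defines a planar structure $s$.

\begin{lemma}\label{le:sides}
For $e=[v,w]$, the images of $Z_v$ and $Z_w$ lie on opposite sides of
$F_e/\eta$.
\end{lemma}

\begin{proof}
Otherwise some component $I$ of $Q\setminus F_e$ meets the images of both
$\iota_v$ and $\iota_w$. We may assume that $\gamma$ moves the points of $I$ to
the right. The map $k_v=\eta^{-\tau(h'_v)}h'_v$ preserves $I$, commutes with
$\gamma$, and fixes a point of $I$. It then fixes the $\gamma$-orbit of this
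point, so $k_v^i(z)<\gamma(z)$ for all $z\in I$ and $i\in\Z$. The same holds for
$k_w$. The two fibers generate a finite index subgroup of $G'_e$ and
$\tau(\gamma)=0$, so $\gamma^m=k_v^ak_w^b$ for some $m>0$. As $k_v$ and $k_w$
commute, $\gamma^{mi}(z)<\gamma^2(z)$ for all $i$. This is absurd.
\end{proof}

By the lemma, the injections $Z_v\to Q/\eta$ agree on the ends identified in
$Z_s$. For an edge $[v,w]$, let $A(v,w)$ be the open arc between its ends that
is disjoint from $Z_v$. If $[w,u]$ is another edge, the lemma shows that
$A(v,w)$ contains the closure of $A(w,u)$. By induction $Z_s\to Q/\eta$ is
injective and satisfies (b), so it preserves the cyclic order. The preimage of
$Z_s$ in $Q$ is thus a copy of $X_s$, and the action of $\pi$ on it is a lift.
The attracting end of $\gamma$ is the same in $C_v$ and in $C_w$, since both are
the attracting point of $F_e/\eta$. So the lift is coherent, by Lemma
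\ref{le:sign}.

The construction is natural under orbital equivalences. By (S2), $X_s$ is dense
in $Q$, so the lift determines the action of $\pi$ and $\eta$ on $Q$. By (S3),
two flows with the same lift are isotopic.

\subsection{The flow associated to a coherent lift}

Fix a coherent lift and a small $\varepsilon>0$.

\smallskip\noindent\emph{The pieces.}
Choose hyperbolic metrics on the base orbifolds such that each $\gamma_e$ has
translation length $\varepsilon$ on both of its lines. This is possible because
the boundary lengths can be prescribed freely. By the Margulis lemma, distinct
boundary lines of $C_v$ are at distance greater than $1$ when $\varepsilon$ is
small.

Place $C_v$ in $\HH$, respecting the orientation. This places $X_v$ in $\R$, up
to an integer translation. Put $N_v=C_v\times\R\subset N$. Each $g\in\pi$ gives
an isometry $C_v\to C_{gv}$, and exactly one lift of this isometry agrees with
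the given map $X_v\to X_{gv}$. So $\pi$ acts on the disjoint union of the $N_v$,
preserving $\alpha$. Since $n_v\neq0$, the action of $G_v$ on $N_v$ is proper
and cocompact. It is free because $G_v$ is torsion free.

\smallskip\noindent\emph{The gluing.}
Let $e=[v,w]$. Number the points $x_k$ of $X_e$ increasingly, so that $X_v$
meets the interval $(x_0,x_1)$. Near the line of $e$ in $C_v$, and also in
$C_w$, use Fermi coordinates $(r,t)$ and the angle $\theta\in\R$ from
$\partial_t$, so that
\[ \alpha=\cosh r\cos\theta\,dt+\sin\theta\,dr. \]
Normalize them so that the orbit $\{r=0,\ \theta=k\pi\}$ points to $x_k$. Then
$N_v$ lies on the side $r\ge0$, and $N_w$ lies on the side $r\le0$. An element
$g\in G_e^0$ acts in the coordinates of $v$ by
\[ (r,t,\theta)\mapsto(r,\ t+\ell_v(g),\ \theta+2\pi\tau_e(g)), \]
where $\ell_v$ is a homomorphism with $\ell_v(h_v)=0$. The same formula holds
for $w$. By coherence and Lemma \ref{le:sign},
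$\ell_v(\gamma_e)=\ell_w(\gamma_e)=\pm\varepsilon$. Hence
$\ell_w-\ell_v=c\,\tau_e$ for a constant $c$ proportional to $\varepsilon$.

Choose a smooth function $f$ with $f(\theta+2\pi)=f(\theta)+c$, such that $f'$
is supported in $\{|\cos\theta|<1/2\}$ and all derivatives of $f$ are
$O(\varepsilon)$. Enlarge $N_v$ and $N_w$ by collars of width $1/2$, and glue
them along $\{|r|<1/2\}$ by
\[ \Psi_f(r,t,\theta)=(r,\ t+f(\theta),\ \theta). \]
This map commutes with $G_e^0$. If some $g\in G_e$ exchanges $v$ and $w$, it has
the form $(r,t,\theta)\mapsto(-r,\pm t+t_0,\pm\theta+k\pi)$ in these
coordinates. Then $\Psi_f\mapsto g\Psi_f^{-1}g^{-1}$ is an affine involution on
the functions $f$, and it preserves the conditions imposed on them. After
averaging $f$, the gluing is $G_e$-equivariant.

Do this for one edge in each $\pi$-orbit and transport it by $\pi$. We obtain a
contractible $3$-manifold $\wt M'$ with a free, proper and cocompact action of
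$\pi$. Let $M'$ be the quotient.

\smallskip\noindent\emph{The flow.}
Choose a smooth function $\beta$ with values in $[0,1]$, equal to $1$ for
$r\geq1/4$, with $\beta(r)+\beta(-r)=1$. On each gluing region replace $\alpha$
by
\[
\alpha'=\beta(r)\,\alpha+\beta(-r)\,\Psi_f^*\alpha
=\alpha+\beta(-r)f'(\theta)\cosh r\cos\theta\,d\theta ,
\]
and put $\alpha'=\alpha$ elsewhere. On $N$ consider also the isometry-invariant
quadratic form $q(u)=|u^{uu}|^2-|u^{ss}|^2$ given by the Anosov splitting, and
interpolate it in the same way to a form $q'$. Both $\alpha'$ and $q'$ are
$\pi$-invariant. In the coordinates above, all these tensors are independent of
$t$ and periodic in $\theta$. So $\alpha'$ and $q'$ are uniformly
$O(\varepsilon)$-close to $\alpha$ and $q$ in the $C^3$ topology.

On $\ker\alpha$, the form $q$ has signature $(1,1)$ and its Lie derivative along
the geodesic flow is positive definite. For small $\varepsilon$, the form
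$\alpha'$ is therefore contact, and $q'$ has these two properties on
$\ker\alpha'$ for the Reeb flow of $\alpha'$. This is the quadratic form version
of the cone criterion \cite{Wo}, so the Reeb flow is Anosov. It is skewed by
\cite{Ba3}. In particular $M'$ is irreducible, and by \cite{Wa} there is a
homeomorphism $M'\to M$ inducing the identity of $\pi$.

\smallskip\noindent\emph{Its lift.}
The function $\cosh r\cos\theta$ is constant along geodesics, and a geodesic
crosses $r=0$ when its absolute value is less than $1$. This is the case on the
support of the perturbation, since $\cosh(1/2)<2$. So the flow is unchanged near
the trapped set of each $N_v$. Lemma \ref{le:trapped}, applied to a finite index
subgroup of $G_v$, gives monotone maps $\iota_v:X_v\to Q$. They are compatible
with the action of $\pi$ because they are defined by stable leaves. On $X_e$ we
have $\iota_v=\iota_w$, because $\Psi_f$ preserves each orbit
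$\{r=0,\ \theta=k\pi\}$. Hence, for a suitable orientation of $Q$, all the
$\iota_v$ are increasing and commute with $\eta$. They induce the injections
$Z_v\to Q/\eta$ of Section \ref{sub:flowtolift}. So the lift of the flow is the
one we started from, and Theorem \ref{th:isotopy} is proved. \qed

\subsection{Graph manifolds on which all Anosov flows are $\R$-covered}

\begin{proposition}\label{pro:free}
If every piece of $M$ has a fiber of multiplicity at least $3$, then every
Anosov flow on $M$ is $\R$-covered.
\end{proposition}

\begin{proof}
We first show that each piece is free, that is, no non-trivial power of $h_v$
preserves an orbit. Otherwise some such power $k$ preserves an orbit and its
four quadrants. The orbits preserved by $k$ are the vertices of a tree whose
edges are lozenges, with at most one lozenge in each quadrant \cite{Fe2,BF1}.
The group $G_v$ acts on this tree. The kernel of the action is normal and
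cyclic, so it has trivial image in the orbifold group $G_v/\langle h_v\rangle$.
An exceptional fiber $g$ acts with finite order, so it preserves a vertex or an
edge. As $g$ preserves each of the two foliations, $g^2$ fixes a vertex and its
four quadrants. It then fixes the adjacent vertices and their quadrants, and so
the whole tree. Hence $g$ has multiplicity at most $2$, a contradiction.

The leaf space $Q$ is a simply connected $1$-manifold, possibly non-Hausdorff.
In a free piece the axis
\[ A_v=\{x\in Q: h_vx\text{ separates }x\text{ from }h_v^2x\} \]
is an embedded line \cite{BF2}. If $w$ is adjacent to $v$, then $h_w$ commutes
with $h_v$, so it preserves $A_v$. It acts on this line without fixed points,
whence $A_v\subset A_w$. All the $A_v$ are therefore equal to one
$\pi$-invariant line $A$, which is open in $Q$.

Suppose that $A\neq Q$. For $x\in\overline A\setminus A$, let $B_x$ be the
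component of $Q\setminus\{x\}$ not containing $A$. These open sets are pairwise
disjoint, so an element fixing a leaf of $B_x$ lies in the cyclic stabilizer of
$x$. Thus any two periodic leaves of $B_x$ are fixed by a common non-trivial
element. A periodic leaf has contracting or expanding holonomy, so the periodic
leaves of $B_x$ are isolated from each other. But periodic leaves are dense in
$Q$. Hence $A=Q$.
\end{proof}

\section{Counting the orbits of the mapping class group}\label{sec:count}

\subsection{Winding numbers}

Let $S$ be a closed connected surface, and let $S^\circ$ be the complement of
finitely many disjoint discs $D_j$. Consider the classes
$\delta\in H^1(T^1S^\circ;\Z/n)$ that take the value $1$ on the fiber, with
coefficients twisted by the orientation of $S$. A co-oriented simple closed
curve $c\subset S^\circ$ has a \emph{winding number} $\varphi(c)\in\Z/n$, as in
\cite{HJ}. It is the value of $\delta$ on the tangent lift of $c$, for the local
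orientation given by the tangent followed by the co-orientation. It does not
depend on the direction of $c$, and it changes sign with the co-orientation.

Given weights $\lambda_j\in\Z/n$, let $\FF_n(S,\lambda)$ be the set of classes
with $\varphi(\partial D_j)=\lambda_j$, the co-orientation pointing into $D_j$.
A class extends over $D_j$ exactly when $\lambda_j=1$. If there are no discs we
write $\FF_n(S)$. We use the following standard facts.
\begin{itemize}
\item[(W1)] If it is non-empty, $\FF_n(S,\lambda)$ is an affine space over
$H=H_1(S;\Z/n)$, by Poincar\'e duality. Adding $u\in H$ changes $\varphi(c)$ by
the intersection number of $u$ with $c$.
\item[(W2)] The winding numbers of the boundary curves of a subsurface
$F\subset S^\circ$, co-oriented inwards, add up to $\chi(F)$. In particular
$\FF_n(S)\neq\emptyset$ implies that $n$ divides $\chi(S)$.
\item[(W3)] If $f$ is supported in a subsurface $F$, then $f\delta-\delta$ comes
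from $H_1(F;\Z/n)$. With a suitable sign convention, the Dehn twist $T_c$ acts
by $\delta\mapsto\delta+\varphi(c)[c]$.
\end{itemize}

A cover $\Lambda\subset\wt\Gamma$ of degree $n$ along the fibers is the zero set
of a crossed homomorphism $\wt\Gamma\to\Z/n$ sending $\eta$ to $1$. Conjugating
$\Lambda$ changes it by a coboundary. The $\alpha_j$-th power of the tangent
lift of a small loop around a cone point of order $\alpha_j$ is the fiber. So
for closed $O$ the covers of $T^1O$ correspond to the elements of
$\FF_n(S,\lambda)$, with discs around the cone points and $\alpha_j\lambda_j=1$.

\begin{lemma}\label{le:forget}
Suppose that $\FF_n(S,\lambda)\ne\emptyset$, and let $d$ be the greatest common
divisor of $n$ and the $1-\lambda_j$. Reduction modulo $d$ gives a surjection
$\FF_n(S,\lambda)\to\FF_d(S)$, commuting with the diffeomorphisms that preserve
the weighted discs. Two classes with the same image differ by a diffeomorphism
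that preserves each disc and is isotopic to the identity in $S$. If $S$ is
orientable, it can be chosen equal to the identity on the discs.
\end{lemma}

\begin{proof}
Modulo $d$ all the weights equal $1$, so the reduced class extends over the
discs. The map is affine, and its linear part is the surjection
$H_1(S;\Z/n)\to H_1(S;\Z/d)$, with kernel $dH$.

Let $f$ push $D_j$ once along a simple closed curve $c$, one-sided or two-sided.
It is supported in a M\"obius band or an annulus with core $c$, so
$f\delta-\delta=m[c]$. The coefficient $m$ is the change in the winding number
of an arc crossing this band. During the isotopy the arc passes exactly once
over $D_j$, so $m=\pm(1-\lambda_j)$ by (W2). These translations generate $dH$.
\end{proof}

Every diffeomorphism of $S$ is isotopic to one preserving each disc. So the
lemma identifies the orbits in $\FF_n(S,\lambda)$ with the orbits in $\FF_d(S)$.

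\subsection{Closed surfaces}

We need the crosscap slide on a Klein bottle with one hole, which we denote by
$K$. Take the quotient of $\R^2$ by $(u,v)\mapsto(u,v+1)$ and
$(u,v)\mapsto(u+1,-v)$, and remove a small disc around $(0,1/2)$. The group
$H_1(K;\Z)$ is free on the one-sided curve $x=\{v=0\}$ and the two-sided curve
$c_0=\{u=1/2\}$. The \emph{crosscap slide} $y$ is the map
$(u,v)\mapsto(-u,-v)$, modified by a half twist so as to be the identity near
the hole. It fixes $c_0$ and exchanges its sides, and it reverses $x$. By
Lickorish \cite{Li}, Dehn twists and crosscap slides generate the mapping class
group of a closed non-orientable surface of genus at least $2$.

\begin{lemma}\label{le:slide}
Let $K\subset S$ and $\delta\in\FF_d(S)$. Then $y\delta=\delta+A[x]+B[c_0]$,
where $A=\pm2\varphi(c_0)$. If $d$ is even, then $B$ is odd, and $y$ changes the
value modulo $2$ of $\delta$ on the tangent lift of $x$.
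\end{lemma}

\begin{proof}
The form of $y\delta$ comes from (W3). Since $y$ changes the sign of
$\varphi(c_0)$, we get $A=\pm2\varphi(c_0)$. The restriction of $T^1S$ to $x$ is
a Klein bottle. The tangent lifts of $x$ and of its reverse are two disjoint
sections of it, and their sum in homology modulo $2$ is the fiber. This proves
the last assertion. Both $x$ and $c_0$ have odd intersection with $x$, so $A+B$
is odd, and therefore $B$ is odd.
\end{proof}

\begin{proposition}\label{pro:surfaces}
If $\FF_d(S)\neq\emptyset$, then $\mathrm{Diff}(S)$ has exactly $\nu(S,d)$
orbits in $\FF_d(S)$. If $S$ is orientable, the orientation-preserving subgroup
has the same orbits.
\end{proposition}

\begin{proof}
For the sphere $H=0$. For the non-orientable surfaces of genus $1$ and $3$ we
have $d=1$. For the torus, a flat framing identifies $\FF_d(S)$ with $(\Z/d)^2$.
The action is linear, and the orbits of both $\mathrm{SL}(2,\Z)$ and
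$\mathrm{GL}(2,\Z)$ are indexed by the divisors of $d$. For orientable surfaces
of higher genus, both assertions are proved in \cite[Section 4]{BF3}.

\smallskip\noindent\emph{The Klein bottle.}
Here $H=\Z/d\,[x]\oplus(\Z/2\otimes\Z/d)[c_0]$, and the mapping class group is
generated by $T_{c_0}$ and $y$. Put $z=\varphi(c_0)$. If $d$ is odd, $z$
determines $\delta$ and the generators act by $z\mapsto\pm z$. There are
$(d+1)/2$ orbits.

If $d$ is even, let $t\in\Z/2$ be the value of $\delta$ on the tangent lift of
$x$. Then $(z,t)$ identifies $\FF_d(S)$ with $\Z/d\times\Z/2$, and
\[ T_{c_0}(z,t)=(z,\,t+z),\qquad y(z,t)=(-z,\,t+1). \]
The $d$ elements with $z$ even form $d/2$ orbits. Those with $z$ odd are
classified by $\pm z$, and they form $\lceil d/4\rceil$ orbits. The total is
$\lceil3d/4\rceil$.

\smallskip\noindent\emph{Non-orientable surfaces of genus at least $4$.}
Write $S=F\cup Y$, where $F$ is a torus with one hole and $Y$ contains a copy of
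$K$. Let $a,b$ be a geometric basis of $F$, and let $H_Y$ be the image of the
homology of $Y$ in $H$. The twists $T_a$ and $T_b$ act on
$(\varphi(a),\varphi(b))$ by elementary matrices. So every orbit meets the set
$\FF^0=\{\varphi(a)=0\}$, which is an affine space over $\Z/d\,[a]\oplus H_Y$.

Let $c\subset Y$ be a co-oriented simple closed curve. Join it to $a$ by an arc,
obtaining a pair of pants with boundary $a\cup c\cup c'$. Orient this pair of
pants, and co-orient its boundary inwards. Then $[c']=-[a]-[c]$ and
$\varphi(c')=-1-\varphi(a)-\varphi(c)$. By (W3), the map
$T_{c'}T_a^{-1}T_c^{-1}$ preserves $\FF^0$ and acts on it by
\begin{equation}\label{eq:move}
\delta\mapsto\delta+(1+\varphi(c))[a]+[c].
\end{equation}
It does not change $\varphi(c)$, so its inverse subtracts the same vector.
Letting the arc arrive on the other side of $a$ replaces $[a]$ by $-[a]$. If $c$
bounds a M\"obius band with core $x$, then $\varphi(c)=0$ and $[c]=\pm2[x]$. We
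thus obtain the four translations $\pm[a]\pm2[x]$ of $\FF^0$, and hence the
translation by $2[a]$.

The two-sided simple curves of $Y$ generate $H_Y$ if $d$ is odd. In that case
\eqref{eq:move} and the translation by $2[a]$ show that there is one orbit.

Suppose that $d$ is even, and let $H^+\subset H$ be the kernel of the first
Stiefel--Whitney class. It has index $2$. By (W3) and Lemma \ref{le:slide},
twists and crosscap slides move every $\delta$ by an element of $H^+$. So there
are at least two orbits.

The two-sided simple curves of $Y$ generate $H_Y\cap H^+$. To see that there are
exactly two orbits, it is therefore enough to show that each $\delta\in\FF^0$ is
equivalent to $\delta+m[a]$ for some odd $m$. Let $z\geq0$ be an integer
representing $\varphi(c_0)$. Apply $y$, which adds $\pm2z[x]+B[c_0]$ with $B$
odd. Cancel the first term by $z$ translations $\pm[a]\pm2[x]$. Cancel the
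second by applying the move \eqref{eq:move} for $c_0$, or its inverse, an odd
number of times. The parity of $\varphi(c_0)$ never changes. We arrive at
$\delta+m[a]$ with $m\equiv z+(1+z)\equiv1$ modulo $2$.
\end{proof}

\subsection{The count for Seifert manifolds}

\begin{proof}[Proof of Theorem A]
The covers of degree $n$ along the fibers of $T^1O$ form the set
$\FF_n(S,\lambda)$ with $\lambda_j=\alpha_j^{-1}$. They are all homeomorphic to
$M$. Indeed, any element of $H$ is the reduction of an integral class, and the
dual twisted cohomology class is realized by a homeomorphism of $T^1O$ rotating
each fiber. By Proposition \ref{pro:seifert} we must count the orbits of
$\mathrm{Diff}(O)$ in $\FF_n(S,\lambda)$. The elements $1-\lambda_j$ and
$\alpha_j-1$ generate the same ideal of $\Z/n$. Lemma \ref{le:forget} and
Proposition \ref{pro:surfaces} give $\nu(S,d)$ orbits.
\end{proof}

\begin{remark}\label{rk:klein}
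Let $O$ be the Klein bottle with one cone point of order $n+1$. Then
$\lambda=1$, and $\FF_n(S,\lambda)=\FF_n(S)$ is non-empty because $S$ has a
non-vanishing vector field. Here $d=n$. For $n=2k-1$ we obtain a Seifert
manifold with exactly $k$ Anosov flows.
\end{remark}

\begin{remark}
For an orbifold of genus one, the arXiv version of \cite{GG} gives the number of
divisors of $n$ as the number of orbits. This agrees with our count, and with
\cite{NP}, when $d=n$. In general the maps that push cone points, used in Lemma
\ref{le:forget}, identify some of these orbits.
\end{remark}

\subsection{The count for graph manifolds}

Let $M$ be a graph manifold whose cutting surfaces are tori and whose bases are
orientable. From now on $v$ indexes the pieces $P_v$ of $M$. Orient each base
$O_v$ and its fiber $h_v$ so that together they give the orientation of $M$. The
group $\pi_1(P_v)$ is generated by the central element $h_v$ and by elements
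$a_i,b_i,q_j,c_e$, subject to
\[
q_j^{\alpha_j}h_v^{\beta_j}=1,\qquad
\prod_i[a_i,b_i]\prod_jq_j\prod_ec_e=1.
\]
Here $e$ runs over the boundary tori of $P_v$, and $q_j$ and $c_e$ turn
positively around the cone points and the holes. If $e$ is glued to a boundary
torus of $P_w$, write $h_w=c_e^{p_e}h_v^{r_e}$. The integer $p_e$ is non-zero,
and it is the same for the two sides of the torus.

Let $\NN(M)$ be the set of choices of a sign $\sigma$, a sign $s_e$ for each
cutting torus, and a positive integer $n_v$ for each piece, such that in every
piece
\begin{equation}\label{eq:system}
\begin{gathered}
t_e:=\frac{s_en_w-r_en_v}{p_e}\in\Z,\qquad
\beta_jn_v+\sigma\equiv0\pmod{\alpha_j},\\
\sum_et_e-n_v\sum_j\frac{\beta_j}{\alpha_j}=\sigma\,\chi(O_v).
\end{gathered}
\end{equation}
For such a solution, with $j$ and $e$ running over the cone points and the holes
of $O_v$, put
\begin{equation}\label{eq:dv}
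d_v=\gcd(n_v,\ \alpha_j-1,\ 1+\sigma t_e).
\end{equation}

\begin{proposition}\label{pro:system}
The set $\NN(M)$ is finite, and there is a natural surjection from the coherent
lifts onto $\NN(M)$.
\end{proposition}

\begin{proof}
For fixed signs, the last equation of \eqref{eq:system} reads
$\mathsf An=\sigma\chi$. Here $\mathsf A$ is a symmetric matrix, and all entries
of the vector $\chi$ are negative. If the polyhedron of non-negative solutions
were non-empty and unbounded, there would be a non-zero $u\ge0$ with
$\mathsf Au=0$. Then $\sigma\,u\cdot\chi=u\cdot\mathsf An=0$, which is
impossible. So $\NN(M)$ is finite.

Consider a coherent lift, and let $\sigma$ be the common sign in Definition
\ref{def:lift}. At a vertex above $P_v$, order $X_s$ so that $h_v$ has positive
translation number $n_v$. The corresponding orientation of the base is $\sigma$
times the chosen one. Let $s_e$ record whether these orders agree at the two
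endpoints of an edge above $e$. The signs $s_e$ are equivalent to the planar
structure. Since $c_e$ fixes the ends of $e$, its translation number is an
integer. It equals $t_e$, because $\tau(h_w)=s_en_w$.

Now fix $\sigma$, $n_v>0$ and integers $t_e$. We determine the \emph{local
lifts}, that is, the lifts to $X_v$ of the action of $\pi_1(P_v)$ on $Z_v$ with
$\tau(h_v)=n_v$ and $\tau(c_e)=t_e$. The element $q_j$ has rotation number
$\sigma/\alpha_j$, and its lift must have translation number
$-\beta_jn_v/\alpha_j$. This gives the congruence in \eqref{eq:system}. The
lifts of $a_i$ and $b_i$ are arbitrary and do not affect the commutators. By the
Poincar\'e--Hopf formula, the long relation lifts exactly when
\[ \sum_j\tau(q_j)+\sum_e\tau(c_e)=\sigma\chi(O_v). \]
This is the last equation of \eqref{eq:system}. When these conditions hold, the
local lifts form an affine space over $H^1(S_v;\Z)$.

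Conversely, given a solution of \eqref{eq:system}, choose local lifts. Each
extends uniquely to a lift to $X_s$ of the action of its group. They agree on
the torus groups, since their translation numbers agree there. Together with
arbitrary lifts of the stable letters of the graph of groups, they define a
coherent lift of the action of $\pi$.
\end{proof}

With Theorem \ref{th:isotopy}, this proves the existence criterion in Theorem B.
Let $\mathcal H$ be the group of homeomorphisms of $M$ that preserve the
orientation and, up to isotopy, each piece. It is a normal subgroup of finite
index in $\mathrm{Homeo}(M)$.

\begin{theorem}\label{th:tree}
Suppose that the JSJ graph is a tree. The $\R$-covered Anosov flows on $M$, up
to orbital equivalences in $\mathcal H$, are in bijection with
\[ \bigsqcup_{\NN(M)}\ \prod_v\ \FF_{d_v}(S_v)/\mathrm{Diff}(S_v). \]
\end{theorem}

\begin{proof}
Fix an element of $\NN(M)$. Since $\pi$ is an iterated amalgam of the groups
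$\pi_1(P_v)$, a coherent lift above this element is the same as a family of
local lifts. A local lift identifies $P_v$ with a cover of degree $n_v$ along
the fibers of $T^1O_v$. It therefore defines a class
$\delta_v\in\FF_{n_v}(S_v,\lambda)$. The weight at a cone point is
$\alpha_j^{-1}$. The weight at the hole $e$ is $-\sigma t_e$, because the
tangent lift of a closed geodesic has translation number $0$. So Lemma
\ref{le:forget} reduces $\delta_v$ to a class
$\bar\delta_v\in\FF_{d_v}(S_v)$.

The map from local lifts to $\FF_{n_v}(S_v,\lambda)$ is affine over the
reduction $H^1(S_v;\Z)\to H^1(S_v;\Z/n_v)$. Hence it is onto, and two local
lifts with the same $\delta_v$ differ by a class $n_vu$. This difference is
realized by the vertical twist $g\mapsto gh_v^{u(g)}$, which is supported in the
interior of $P_v$.

An element of $\mathcal H$ preserves each cutting torus, its orientation and its
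two fiber directions. So it acts on the homology of this torus by $\pm1$, and it
preserves the element of $\NN(M)$. On $P_v$ it is isotopic to a map covering a
diffeomorphism of $O_v$. By Lemma \ref{le:diff} it preserves the orbit of
$\bar\delta_v$.

Conversely, suppose that two lifts give the same element of $\NN(M)$ and the
same orbits. By Proposition \ref{pro:surfaces} and Lemma \ref{le:forget}, their
classes $\delta_v$ are related by a diffeomorphism of $O_v$ equal to the
identity near the boundary and the cone points. It lifts to a homeomorphism of
$P_v$ equal to the identity on the boundary. After composing with a vertical
twist, this carries one local lift to the other. These homeomorphisms fit
together to an element of $\mathcal H$, and Theorem \ref{th:isotopy} concludes
the proof.
\end{proof}

Theorem B now follows from Theorems \ref{th:isotopy} and \ref{th:tree} and
Propositions \ref{pro:free}, \ref{pro:surfaces} and \ref{pro:system}. The
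unrestricted orbital equivalence classes are the orbits of the finite group
$\mathrm{Homeo}(M)/\mathcal H$ on the set in Theorem \ref{th:tree}. This group
is trivial if the pieces are pairwise non-homeomorphic and $M$ has no
orientation-reversing homeomorphism.

\begin{remark}
The trefoil complement has a fiber of multiplicity $3$ and a planar base. So on
a graph manifold made of two trefoil complements, such as those of \cite{CP},
the set of all Anosov flows up to isotopy is exactly $\NN(M)$.
\end{remark}

\begin{remark}
Let $M$ be the mapping torus of the $k$-th power, $k\ge1$, of the Dehn twist
along a curve that separates a closed orientable surface into parts of genera
$g_1,g_2\geq1$. For suitable orientations $p_e=k$ and $r_e=-1$ on both sides.
The system \eqref{eq:system} becomes
\[ n_1+sn_2=\sigma k(1-2g_1),\qquad n_2+sn_1=\sigma k(1-2g_2). \]
It forces $s=1$, $\sigma=-1$, $g_1=g_2=g$ and $n_1+n_2=k(2g-1)$. So $M$ carries
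an $\R$-covered Anosov flow if and only if $g_1=g_2$ and $(g,k)\ne(1,1)$.

For $k=1$ and $g\ge2$ there are $2g-2$ solutions. We have $d_i=\gcd(n_i,2g-2)$,
and exactly one $n_i$ is even, so each solution contributes two classes. No
homeomorphism reverses the orientation, since it would change $\sigma$. The
symmetry exchanging the two pieces acts freely on the solutions. Hence $M$
carries exactly $2g-2$ orbital equivalence classes of $\R$-covered Anosov flows.
\end{remark}

\end{document}
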